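# The complexity of causal reasoning with feedback or indeterminism: a resolution of Halpern's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern (1998, 2000) proved that satisfiability of interventionist counterfactuals is NP-complete over recursive causal models. He conjectured the same for models with unique solutions and for arbitrary models. We settle both cases. For unique solutions the conjecture is false, unconditionally: the problem is NEXP-complete, even for conjunctions of atomic counterfactuals about binary variables. For arbitrary models the conjecture is true, also when the laws are multivalued. We further determine the complexity of Barbero's logic of indeterministic causal laws. The main lower bound comes from a theorem of independent interest: it is NEXP-complete to decide whether an explicit list of oriented hypercube edges extends to a unique sink orientation.

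## 1. The problem and the results

### Setting

A *signature* lists finitely many exogenous and endogenous variables, each with a finite range of at least two values. A *context* is a setting of the exogenous variables. In each context, a *causal model* gives every endogenous variable $X_i$ a function $F_i$ of the other endogenous variables.

A *solution* of the intervention $\mathbf Y\gets\mathbf y$ is an assignment $s$ with $s(\mathbf Y)=\mathbf y$ and $s_i=F_i(s)$ for all $X_i\notin\mathbf Y$. The *basic formula* $[\mathbf Y\gets\mathbf y]\psi$ says that, in a specified context, all solutions satisfy $\psi$. Here $\psi$ is a Boolean combination of atoms $X=x$.

Following Galles and Pearl [9], Halpern [10, 11] studies three classes of models, $\mathcal T_{\rm rec}\subset\mathcal T_{\rm uniq}\subset\mathcal T$. They are the recursive (acyclic) models, the models in which every intervention has exactly one solution, and all models. He also studies three languages:

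- $\mathcal L_{\rm GP}$: conjunctions of formulas $[\mathbf Y\gets\mathbf y]X=x$;
- $\mathcal L_{\rm uniq}$: Boolean combinations of such formulas;
- $\mathcal L^+$: Boolean combinations of basic formulas.

The input to the satisfiability problem is a formula and a signature, with the ranges listed. Different basic formulas may refer to different contexts. (Halpern's grammar for $\mathcal L^+$ also allows several contexts under a single modality. Over $\mathcal T_{\rm uniq}$ this adds nothing. Over $\mathcal T$ we do not consider it.)

### What was known

Halpern proved NP-completeness over $\mathcal T_{\rm rec}$. For the other two classes he left a gap between NP and NEXP, and wrote [11, §4]:

> I believe that the problem of deciding if a formula $\varphi$ in $\mathcal L_{\rm uniq}(\mathcal S)$ or $\mathcal L^+(\mathcal S)$ is satisfiable in $\mathcal T_{\rm uniq}(\mathcal S)$ and $\mathcal T(\mathcal S)$ is NP-complete, as is the case of deciding if $\varphi\in\mathcal L_{\rm GP}(\mathcal S)$ is satisfiable in $\mathcal T_{\rm uniq}(\mathcal S)$. However, I have not been able to show this.

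He added that the remaining case, $\mathcal L_{\rm GP}$ over $\mathcal T$, "may well be in constant time". To our knowledge these questions have remained open. Hardness results for classes above NP are known for probabilistic causal languages [7, 13], but they use arithmetic or summation operators.

Halpern also proposed allowing indeterministic, that is multivalued, laws. Barbero [2] developed this proposal with a modified notion of intervention, and left the complexity of the resulting logic open.

On the combinatorial side, Borzechowski and Weber [5] proved that completing a partial orientation of a hypercube to a unique sink orientation is PSPACE-hard when the partial orientation is encoded by a circuit.

### What is new

**Theorem A.** *Over $\mathcal T_{\rm uniq}$, satisfiability is NEXP-complete for each of $\mathcal L_{\rm GP}$, $\mathcal L_{\rm uniq}$ and $\mathcal L^+$. Hardness holds with binary variables and a single context.*

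Since $\mathrm{NP}\ne\mathrm{NEXP}$, this refutes Halpern's conjecture for $\mathcal T_{\rm uniq}$ without any complexity assumption.

**Theorem B.** *Over $\mathcal T$, satisfiability is NP-complete for each of the three languages. The same holds if each $F_i$ returns a nonempty set of values and solutions must satisfy $s_i\in F_i(s)$.*

Thus along $\mathcal T_{\rm rec}\subset\mathcal T_{\rm uniq}\subset\mathcal T$ the complexity is NP, NEXP, NP.

**Theorem C.** *Satisfiability of Barbero's language $\mathcal H$ is NEXP-complete over relational causal teams with total laws, and $\Sigma_2^p$-complete over all relational causal teams. Both lower bounds also hold for acyclic models with a single assignment.*

Theorem A follows from a statement about tilings.

**Theorem D.** *Given an explicit list of pairwise disjoint cubes of side 2 in $\mathbb Z_4^N$, it is NEXP-complete to decide whether they extend to a tiling. Consequently, it is NEXP-complete to decide whether an explicit list of oriented edges of the $N$-cube extends to a unique sink orientation.*

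The input to Theorem D contains no circuit and no quantifier, so it speaks of only polynomially many places. The key step is to construct a tiling whose $2^n$ tiles are all forced by $O(n^2)$ of them (§3). This lets us prescribe exponentially large regions (§4), then disjunctions between them (§5), and then a NEXP-complete problem (§6). Theorems B and C are proved independently in §7 and §8.

## 2. Unique solutions and tilings

A *torus* is a set $\mathbb Z_4^N$. The four *intervals* of $\mathbb Z_4$ are
$$I(s,a)=\{2s+a,\;2s+a+1\},\qquad s,a\in\{0,1\}.$$
The intervals $I(s,a)$ and $I(s',a')$ are disjoint exactly when $s\ne s'$ and $a=a'$.

A *box* is a product in which each factor is an interval (a *fixed* coordinate) or $\mathbb Z_4$ (a *free* coordinate). If the factor is $I(s,a)$, we call $a$ the *label* at that coordinate. A *tile* is a box with no free coordinate,
$$[s,a]=\prod_i I(s_i,a_i),\qquad s,a\in\{0,1\}^N .$$
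We call $s$ its *vertex*. The tile contains exactly one point with all coordinates odd, namely $\hat s=2s+\mathbf 1$. For a tile $t$ we also write $\hat t$ for this point. The vertex set of a box $P$ is $V(P)=\{s:\hat s\in P\}$.

A *tiling* is a partition of the torus into tiles. It has exactly one tile at each vertex, so it has the form $\{[s,F(s)]\}$ for a map $F:\{0,1\}^N\to\{0,1\}^N$. By counting points, $F$ defines a tiling if and only if
$$\text{for all }s\ne t\text{ there is }i\text{ with }s_i\ne t_i\text{ and }F_i(s)=F_i(t).\tag{SW}$$

We use the following characterization.

**Szabó–Welzl theorem** [17, Lemma 2.3]. *A map $F$ satisfies (SW) if and only if each $F_i$ is independent of $s_i$ and every face of $\{0,1\}^N$ contains exactly one $s$ with $s_i=F_i(s)$ for all directions $i$ of that face.*

If each edge in direction $i$ is directed toward the value $F_i$, this says that every face has a unique sink. Faces are interventions and sinks are solutions. So tilings, unique sink orientations, and binary one-context models in $\mathcal T_{\rm uniq}$ are the same objects. The correspondence between the first two is due to Schurr [15]; see [4]. We identify a tiling with its map $F$.

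Call a set *tileable* if it is a disjoint union of tiles. We use three elementary facts.

- Boxes are tileable, and so are products and disjoint unions of tileable sets. The complement of a box with $d$ fixed coordinates is a disjoint union of $d$ boxes: split according to the first coordinate in which a point leaves the box.
- If $F$ tiles $X\times Y$ and $p\in Y$, then the *slice* $\{A: A\times A'\in F,\ p\in A'\}$ tiles $X$. Slicing at an odd point restricts the map $F$ to a face.
- A tiling *respects* a box $P$ if $P$ is a union of its tiles. By counting, this holds if and only if $F_i(s)$ equals the label of $P$ at $i$, for all $s\in V(P)$ and all fixed coordinates $i$.

We need two ways of building tilings. The first is a form of the hypervertex replacement of Schurr and Szabó [16]. For $g\in\{0,1\}^N$, the *$g$-shadow* of $[s,a]$ is the box obtained by freeing every coordinate $i$ with $a_i\ne g_i$.

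**Lemma 1.** *Tiles with pairwise disjoint $g$-shadows extend to a tiling.*

*Proof.* Each shadow is a union of tiles $[v,g]$, so the complement of the union of the shadows is tileable. The shadow of $[s,a]$ is also a disjoint union of tiles $[v,a]$, one of which is $[s,a]$. ∎

The second attaches many gadgets to one torus $X$. Let $W$ be another torus, with a distinguished tile $\omega$. For $K\subseteq X$ and $E\subseteq X\times W$, put
$$K^+=(K\times\omega)\cup\bigl(X\times(W\setminus\omega)\bigr),$$
$$E^{(j)}=\{(x,w_1,\dots,w_m)\in X\times W^m:\ (x,w_j)\in E,\ \ w_k\in\omega\text{ for }k\neq j\}.$$
If $E$ is a box or a tile, so is $E^{(j)}$.

**Lemma 2.**

*(a) If $K_1,\dots,K_m\subseteq X$ are disjoint, so are the sets $(K_j^+)^{(j)}$. If moreover $X\setminus\bigcup_jK_j$ is tileable, so is the complement of $\bigcup_j(K_j^+)^{(j)}$.*

*(b) Given a tiling of $X\times W^m$, let $F^j$ be its slice obtained by setting $w_k=\hat\omega$ for all $k\ne j$. All the $F^j$ have the same slice $M$ at $\hat\omega$. If the given tiling respects $B^{(j)}$, then $F^j$ respects $B$.*

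*Proof.* (a) A point of $(K_j^+)^{(j)}$ either lies in $K_j\times\omega^m$, or has $w_j$ as its only component outside $\omega$. This gives disjointness. The complement consists of $(X\setminus\bigcup_jK_j)\times\omega^m$ and the products $X\times E_1\times\dots\times E_m$ in which each $E_j$ is $\omega$ or $W\setminus\omega$, with the latter occurring at least twice. All these sets are tileable.

(b) This is immediate from the definition of a slice. ∎

## 3. A tiling determined by quadratically many tiles

For $x\in\{0,1\}^n$ define
$$\Phi_i(x)=\sum_{k<i}x_k+\Bigl\lfloor\tfrac12\sum_{k\ne i}x_k\Bigr\rfloor\pmod 2 .$$
Call $x$ *contiguous* if it has the form $0^a1^b0^c$ with $a,b,c\ge0$. There are $1+\binom{n+1}2$ contiguous vertices.

**Proposition 3.** *$\Phi$ is a tiling, and it is the only tiling that agrees with $\Phi$ on the contiguous vertices.*

*Proof.* **$\Phi$ is a tiling.** Write $\lambda(r)=\lfloor r/2\rfloor$, and $|s|$ for the number of ones in $s$. Let $s\ne t$ differ at the positions $d_1<\dots<d_m$. Modulo 2,
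$$\Phi_{d_r}(s)+\Phi_{d_r}(t)=r-1+\begin{cases}\alpha:=\lambda(|s|-1)+\lambda(|t|)&\text{if }s_{d_r}=1,\\ \beta:=\lambda(|s|)+\lambda(|t|-1)&\text{if }t_{d_r}=1.\end{cases}$$
Suppose (SW) fails, so that all these sums equal 1. Then the two cases alternate as $r$ increases. By symmetry assume $s_{d_1}=1$, so $\alpha=1$.

If $m$ is odd, then $|s|=|t|+1$, which gives $\alpha=0$. If $m$ is even, then $|s|=|t|$, so $\beta=\alpha=1$ and the sum for $r=2$ is 0. Both cases are contradictions.

**A propagation rule.** Write an edge of the cube as a word over $\{0,1,*\}$ with one star. A tiling $F$ gives the edge the value $F_i$, where $i$ is the position of the star.

Fix positions $i<j<k$ and fix all other letters. We display only the three positions. Consider the six edges
$$ {*}00,\ {*}11;\qquad 1{*}0,\ 0{*}1;\qquad 00{*},\ 11{*}. \tag{1}$$
By its definition, $\Phi$ takes different values on the two edges of each pair. Any tiling $F$ with this property satisfies
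$$F(10{*})=F(01{*}),\qquad F({*}01)=F({*}10),\qquad F(1{*}1)=F(0{*}0).\tag{2}$$
To see this, apply (SW) to the vertex pairs $(100,011)$, $(001,110)$ and $(000,111)$, respectively. In each case the labels differ at two of the three positions, so they agree at the third.

**Uniqueness.** Let the tiling $F$ agree with $\Phi$ on the contiguous vertices. The *span* of an edge is the shortest range of consecutive positions that contains all its nonzero letters, including the star. Order the edges lexicographically by

1. the length of the span;
2. the number of zeros in the span;
3. the position of the star, with "at an end of the span" before "interior".

We prove $F=\Phi$ on every edge by induction.

If the span contains no zero, the edge has a contiguous endpoint and we are done. Otherwise let $i<k$ be the ends of the span. If the star is interior, let $j$ be its position. If not, let $j$ be the position of a zero in the span. The edge now reads $1{*}1$, $10{*}$ or ${*}01$, so it is a left-hand side in (2).

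Every edge with a 0 at position $i$ or $k$ has a shorter span. This covers the right-hand sides in (2), and all edges in (1) except ${*}11$ and $11{*}$. These two also precede our edge: by criterion 3 if its star is interior, and by criterion 2 otherwise.

By induction $F=\Phi$ on all these edges. Hence (2) holds for both $F$ and $\Phi$, with equal right-hand sides. So $F=\Phi$ on our edge. ∎

Rule (2) was suggested by the hexagon flips of rhombus tilings, as in the cube recurrence [12]. Complementing all labels preserves (SW), so Proposition 3 also holds for $\Phi+\mathbf 1$.

## 4. Prescribing boxes

**Box Completion** is the following problem: given pairwise disjoint boxes in a torus, is there a tiling that respects them all? **Tile Completion**, the problem of Theorem D, is the special case in which all the boxes are tiles.

**Proposition 4.** *Box Completion reduces to Tile Completion in polynomial time.*

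*Proof.* Let $W=\mathbb Z_4^2$ and $\omega=[00,00]$.

**The gadget for one box.** Let $P=\mathbb Z_4^S\times[u,a]\subseteq X$ have free coordinates $S$ and fixed coordinates $D$. For $(v,w)\in\{0,1\}^D\times\{0,1\}^2$ with $v=u$ or $w\ne00$, put
$$\rho(v,w)=\begin{cases}[v,a]\times[w,11]&\text{if }v=u,\\ [v,a]\times[w,00]&\text{if }v\ne u.\end{cases}$$
The boxes $\mathbb Z_4^S\times\rho(v,w)$ partition
$$(P\times W)\cup\bigl((X\setminus P)\times(W\setminus\omega)\bigr)=P^+.$$
Hence, with labels taken modulo 2, $P^+$ is partitioned by the tiles
$$\tau(x,v,w)=\bigl[x,\ \Phi(x)+(|v|+|w|)\mathbf 1\bigr]\times\rho(v,w),\qquad x\in\{0,1\}^S.$$

Call one of these pairs $(v,w)$ *near* if $v$ differs from $u$ in at most one coordinate. The *seeds* of $P$ are the tiles $\tau(x,v,w)$ with $x$ contiguous and $(v,w)$ near. There are polynomially many seeds.

**Claim.** If a tiling $F$ of $X\times W$ contains the seeds of $P$, then its slice at $\hat\omega$ respects $P$.

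For each near pair $y$, apply Proposition 3 to the face $\{(x,y):x\in\{0,1\}^S\}$. This gives
$$F_l(x,y)=\Phi_l(x)+|y|\qquad\text{for all }x\text{ and all }l\in S.$$

Let near pairs $y,y'$ differ in exactly one coordinate $k$, and let $x,x'$ differ in exactly one coordinate $l$. The vertices $(x,y)$ and $(x',y')$ differ only at $l$ and $k$, and their labels at $l$ differ. So (SW) gives
$$F_k(x,y)=F_k(x',y')=F_k(x',y).$$
Thus $F_k(x,y)$ does not depend on $x$. The seed with $x=0$ shows that it equals the label of $\rho(y)$ at $k$.

Now fix $x$ and $i\in D$. By the last paragraph:

- the vertex $(x,u,00)$ has labels $11$ on $W$;
- the vertex $(x,u+e_i,11)$ has labels $00$ on $W$, and label $a_i$ at $i$.

These two vertices differ only at $i$ and on $W$. So (SW) forces $F_i(x,u,00)=a_i$. This proves the claim.

**The reduction.** Given disjoint boxes $P_1,\dots,P_m$, output the tiles $\tau^{(j)}\subseteq X\times W^m$, for every $j$ and every seed $\tau$ of $P_j$. They are disjoint by Lemma 2(a).

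If some tiling respects all the $P_j$, tile each $P_j^+$ by its tiles $\tau$ and apply Lemma 2(a). The resulting tiling contains the output. Conversely, if a tiling contains the output, then Lemma 2(b) and the claim show that the common slice $M$ respects every $P_j$. ∎

## 5. Disjunctions

We use four tiles of $\mathbb Z_4^3$:
$$\theta_0=[111,111],\quad\theta_1=[100,010],\quad\theta_2=[010,001],\quad\theta_3=[001,100].$$
They are the combinatorial form of the "Shifts" unextendible product basis [3].

**Lemma 5.**

*(i) Any three of these tiles extend to a tiling. In particular, all four are disjoint.*

*(ii) No tiling contains all four.*

*(iii) A tile contained in the union of three of them is one of those three.*

*Proof.* (i) The $000$-shadows of $\theta_1,\theta_2,\theta_3$ have vertex sets $1{*}0,\ 01{*},\ {*}01$. The $011$-shadows of $\theta_0,\theta_1,\theta_2$ have vertex sets ${*}11,\ 10{*},\ 0{*}0$. In both cases the shadows are disjoint, so Lemma 1 applies. The other triples follow by cyclic symmetry.

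(ii) Such a tiling would have $F_c(000)=F_c(e_c)=0$ for $c=1,2,3$, and $F(111)=111$. This violates (SW).

(iii) In each coordinate the four tiles use four different intervals, and different intervals share at most one point. If a tile $t$ has $k_c$ factors in common with $\theta_c$, then $\sum_ck_c=3$ and $|t\cap\theta_c|\le2^{k_c}$. So three of the $\theta_c$, all different from $t$, cover at most $4+2+1<8$ points of $t$. ∎

Let $X=\mathbb Z_4^3\times Y$. Let $R_1,R_2,R_3\subseteq Y$ be boxes with the same vertex set $Q$, and hence the same set $S$ of free coordinates. Their labels may differ. Put $P_c=\theta_c\times R_c$.

For $x\in Q$, let $t_c(x)$ be the tile inside $P_c$ with vertex $(e_c,x)$ and labels 0 on $S$. These tiles partition $P_c$. In this section and the next, $W=\mathbb Z_4^3$ and $\omega=\theta_0$.

**Proposition 6.** *One can compute in polynomial time a family $\mathcal B$ of disjoint boxes in $X\times(W\setminus\omega)$ with the following properties.*

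*(a) For every $\gamma:Q\to\{1,2,3\}$, with $K=\bigcup_{x\in Q}t_{\gamma(x)}(x)$, the set $K^+\setminus\bigcup\mathcal B$ is tileable.*

*(b) Let a tiling of $X\times W$ respect $\mathcal B$, and let $M$ be its slice at $\hat\omega$. Then for every $x\in Q$ there is $c\in\{1,2,3\}$ such that the tile of $M$ at $(e_c,x)$ lies in $P_c$.*

*Proof.* Put $R_0=R_1$, $P_0=\theta_0\times R_0$ and $P=P_1\cup P_2\cup P_3$. For a three-element set $J\subset\{0,1,2,3\}$,
$$X\setminus\bigcup_{c\in J}P_c=\Bigl(\bigl(\mathbb Z_4^3\setminus\bigcup_{c\in J}\theta_c\bigr)\times Y\Bigr)\ \sqcup\ \bigsqcup_{c\in J}\theta_c\times(Y\setminus R_c).\tag{3}$$
By Lemma 5(i), this is a disjoint union of polynomially many boxes, all free on $S$. Also $W\setminus(\theta_0\cup\theta_1)$ is a disjoint union of six tiles.

Let $\mathcal B$ consist of:

1. the box $P_0\times\theta_1$;
2. the boxes $P_c\times\theta_2$ and $P_c\times\theta_3$, for $c=1,2,3$;
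3. boxes partitioning $Z=(X\setminus P)\times\bigl(W\setminus(\theta_0\cup\theta_1)\bigr)$, obtained from the two decompositions just given.

(a) Put $G=W\setminus(\theta_0\cup\theta_1\cup\theta_2\cup\theta_3)$ and $K'=P\setminus K$. Then
$$\begin{aligned}K^+\setminus\textstyle\bigcup\mathcal B&=(K\times\theta_0)\sqcup\bigl((X\setminus P_0)\times\theta_1\bigr)\sqcup(P\times G)\\&=\bigl(K\times(G\cup\theta_0)\bigr)\sqcup\bigl(K'\times(G\cup\theta_1)\bigr)\sqcup\bigl((X\setminus(P_0\cup K'))\times\theta_1\bigr).\end{aligned}$$
In the last line, the first two parts are tileable by Lemma 5(i). For the third, cut $X$ into slabs, one for each $x\in Q$, by requiring the $S$-coordinates to lie in $[x_S,0]$. Within the slab of $x$, the set $X\setminus(P_0\cup K')$ coincides with (3) for $J=\{0,1,2,3\}\setminus\{\gamma(x)\}$. So it is tileable too.

(b) Let $M_0=M$ and $M_1$ be the slices at $\hat\theta_0$ and $\hat\theta_1$. Fix $x\in Q$ and $c\in\{1,2,3\}$, and put $p=(\hat\theta_c,\hat x)\in P_c$. We first show that the tile containing $p$ lies in $P_c$ in at least one of $M_0$ and $M_1$.

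The slice at $p$ is a tiling of $W$. By item 2 it contains $\theta_2$ and $\theta_3$. By Lemma 5(ii) it therefore omits $\theta_j$ for some $j\in\{0,1\}$.

Let $A\times A'$ be the tile containing $(p,\hat\theta_j)$. Then $A'$ is neither $\theta_0$ nor $\theta_1$, so $A'\not\subseteq\theta_0\cup\theta_1$ by Lemma 5(iii). The set $Z$ is a union of tiles of the tiling and does not contain $(p,\hat\theta_j)$, so it is disjoint from $A\times A'$. Hence $A\subseteq P$. By Lemma 5(iii), and since $p\in A$, the first three factors of $A$ form $\theta_c$. So $A\subseteq P_c$, and $A$ is the tile of $M_j$ containing $p$.

Suppose (b) fails at $x$. Then for each $c=1,2,3$ the tile of $M_1$ containing $(\hat\theta_c,\hat x)$ lies in $P_c$. By item 1 the same holds for $c=0$. So the slice of $M_1$ at $\hat x$ contains all four $\theta_c$, contrary to Lemma 5(ii). ∎

## 6. Proof of Theorems D and A

A *dependency quantified Boolean formula* (DQBF) consists of a propositional formula $\psi$ in universal variables $b_1,\dots,b_n$ and existential variables $y$, together with a set $D_y\subseteq[n]$ for each $y$. It is *true* if there are functions $y(b)$, each depending only on the coordinates in $D_y$, that satisfy $\psi$ for all $b$. Deciding truth is NEXP-complete [14].

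**Proposition 7.** *Box Completion is NEXP-hard.*

*Proof.* We reduce from DQBF. By introducing existential variables for subformulas, with dependency set $[n]$, we may take $\psi$ in 3-CNF. Delete the tautological clauses. Replace each clause $C$ that has no existential literal by $C\vee y$ and $C\vee\neg y$, for a new $y$. By repeating literals, we may assume that each clause has exactly three existential literals.

**Rules.** A *rule* $C$ consists of a face $Q_C$ of $\{0,1\}^n$, a set $J_C$ of coordinates that are fixed in $Q_C$, and three existential literals $\ell_{C,1},\ell_{C,2},\ell_{C,3}$. We use two kinds of rules.

- Each clause gives a rule with the clause's existential literals. Here $Q_C$ is the face on which all its universal literals are false, and $J_C=\emptyset$.
- Each pair $(y,l)$ with $l\notin D_y$ gives two rules, both with literals $y,\neg y,\neg y$. One has $Q_C=\{b:b_l=0\}$ and $J_C=\emptyset$. The other has $Q_C=\{b:b_l=1\}$ and $J_C=\{l\}$.

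In every rule, $J_C$ is disjoint from $D_y$ for each variable $y$ of the rule.

**The instance.** Let $O$ be the set of *occurrences* $o=(C,c)$ with $c\in\{1,2,3\}$, and let $X=\mathbb Z_4^{[n]\sqcup O}$. For $o=(C,c)$, let $a^o$ be the indicator vector of
$$J_C\ \cup\ \{(C,c+1)\}\ \cup\ \{(C',c'):C'\ne C\text{ and }\ell_{C',c'}\text{ is the negation of }\ell_{C,c}\},$$
with $c+1$ taken cyclically. Note that $a^o_o=0$. Define
$$t(o,b)=[(b,e_o),\,a^o]\quad(b\in Q_C),\qquad P_o=\bigcup_{b\in Q_C}t(o,b).$$

Each $P_o$ is a box. On the coordinates $(C,1),(C,2),(C,3)$, the box $P_{(C,c)}$ is $\theta_c$. On the remaining coordinates, the three boxes of the rule have the same vertex set $Q_C\times\{0\}$, and the tiles $t(o,b)$ have labels 0 on the free coordinates. So Proposition 6 applies to each rule $C$ and gives a family $\mathcal B_C$.

Output the boxes $B^{(C)}\subseteq X\times W^m$ for $B\in\mathcal B_C$, where the $m$ copies of $W$ are indexed by the rules. These boxes are pairwise disjoint and computable in polynomial time.

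**If the DQBF is true, a tiling exists.** Fix witnessing functions. For each $C$ and each $b\in Q_C$, choose one occurrence $o$ of $C$ whose literal is true at $b$, and take the tile $t(o,b)$. We claim that the chosen tiles have disjoint $0$-shadows.

Suppose the shadows of chosen tiles $t(o,b)$ and $t(o',b')$ meet, where $o$ belongs to $C$ and $o'$ to $C'$. Then $b$ and $b'$ agree outside $J_C\cup J_{C'}$.

If $o=o'$, they also agree on $J_C$, because $Q_C$ fixes those coordinates. So $b=b'$.

If $o\ne o'$, the two vertices differ at coordinates $o$ and $o'$. Since $a^o_o=a^{o'}_{o'}=0$, the shadows can meet only if $a^o_{o'}=a^{o'}_o=1$. This is impossible within one rule. So the two literals are $y$ and $\neg y$ for some $y$. But $b$ and $b'$ agree on $D_y$, so these literals cannot be true at $b$ and $b'$ respectively. This proves the claim.

Let $K_C$ be the union of the tiles chosen for $C$. By Lemma 1, the sets $K_C$ are disjoint and the complement of their union is tileable. Proposition 6(a) and Lemma 2(a) now give a tiling that respects all the output boxes.

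**If a tiling exists, the DQBF is true.** Lemma 2(b) and Proposition 6(b) give a single tiling $M$ of $X$ with the following property. For every $C$ and every $b\in Q_C$, some occurrence $o$ of $C$ is such that the tile of $M$ at $(b,e_o)$ lies in $P_o$. Select one such occurrence for each pair $(C,b)$.

Two occurrences $o,o'$ selected at the same $b$ cannot carry opposite literals. Otherwise the vertices $(b,e_o)$ and $(b,e_{o'})$, which differ only at $o$ and $o'$, would have labels $(0,1)$ and $(1,0)$ there. This violates (SW).

Define $y(b)=1$ if and only if the literal $y$ is selected at $b$. Then every literal selected at $b$ is true at $b$. So $\psi$ holds for all $b$.

Finally, let $l\notin D_y$ and $b_l=0$. The two rules for $(y,l)$ select occurrences $o$ at $b$ and $o'$ at $b+e_l$. The vertices $(b,e_o)$ and $(b+e_l,e_{o'})$ differ exactly at $l,o,o'$, and these coordinates are fixed in both $P_o$ and $P_{o'}$. If the literals were opposite, the labels there would be $(0,0,1)$ and $(1,1,0)$, again violating (SW). So $y(b)=y(b+e_l)$. Hence $y$ depends only on $D_y$. ∎

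**Proof of Theorems D and A.** Propositions 4 and 7 show that Tile Completion is NEXP-hard. Prescribing a tile $[s,a]$ is the same as orienting the $N$ edges at $s$. It is also the same as asserting the $\mathcal L_{\rm GP}$ formula
$$\bigwedge_{i=1}^N\,[\mathbf X_{-i}\gets s_{-i}]\,X_i=a_i ,$$
where $\mathbf X_{-i}$ lists all variables other than $X_i$. The Szabó–Welzl theorem therefore gives all the lower bounds.

For the upper bounds, guess the tables of all the $F_i$ in the contexts mentioned in the input. Check in exponential time that every intervention has a unique solution and that the input is satisfied. In the other contexts, use constant functions. ∎

Halpern's axioms for $\mathcal T_{\rm uniq}$ are complete. Theorem A shows that no complete system has short proofs.

**Corollary 8.** *For every sound and complete proof system for $\mathcal L_{\rm uniq}$ over binary models in $\mathcal T_{\rm uniq}$, with proofs checkable in polynomial time, there is $\varepsilon>0$ such that infinitely many valid formulas $\varphi$ require proofs longer than $2^{|\varphi|^\varepsilon}$.*

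*Proof.* Otherwise validity would lie in $\mathrm{NTIME}(2^{O(n^\varepsilon)})$ for every $\varepsilon>0$. Validity is coNEXP-hard, so $\mathrm{coNEXP}\subseteq\mathrm{NTIME}(2^n)$. Then $\mathrm{NEXP}=\mathrm{coNEXP}\subseteq\mathrm{NTIME}(2^n)$, contrary to the nondeterministic time hierarchy theorem. ∎

Theorem D also applies to completability of product states, in the sense of [6].

**Corollary 9.** *Given orthogonal $N$-qubit product states with factors in $\{|0\rangle,|1\rangle,|+\rangle,|-\rangle\}$, it is NEXP-complete to decide whether they extend to an orthonormal product basis of $(\mathbb C^2)^{\otimes N}$.*

*Proof.* Identify the four states with $I(0,0),I(1,0),I(0,1),I(1,1)$. Orthogonality becomes disjointness of tiles. If a completing basis uses other qubit states, replace every other pair of orthogonal rays by $|0\rangle,|1\rangle$. Orthogonal factors stay orthogonal, so we obtain a completion that uses only the four states. ∎

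## 7. Arbitrary models: proof of Theorem B

We show that all but polynomially many solutions of the interventions in a formula can be destroyed.

Fix a context. Let $\Omega$ be the set of assignments to the $n$ endogenous variables, and let $q$ be the largest range size. An *$i$-line* is a maximal set of assignments that differ only at $X_i$.

Say that $s$ is *marked* on its $i$-line if it satisfies the law of $X_i$. A model is exactly a choice of one marked point on each line, or of at least one in the multivalued case. An intervention determines a face $Q\subseteq\Omega$. Its solutions are the points $s\in Q$ that are marked on every line $L$ with $s\in L\subseteq Q$.

Let $Q_1,\dots,Q_m$ be the faces of the basic subformulas that refer to this context, and put $\kappa=3nqm$. Call $A\subseteq\Omega$ *closed* if
$$\prod_{L:\ s\in L\subseteq Q_j}|L\setminus A|\ \ge\ \kappa\qquad\text{for all }j\text{ and all }s\in Q_j\setminus A.\tag{4}$$

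**Lemma 10.** *If $A$ is closed, then for every model there is a model with the same marks at the points of $A$ in which all solutions of all the $Q_j$ lie in $A$. It is single-valued if the original model is.*

*Proof.* Erase all marks outside $A$. Any line $L$ left without a mark has a point outside $A$. On each such line, independently, mark a uniformly random point of $L\setminus A$.

For $s\in Q_j\setminus A$, consider the event that $s$ is a solution of $Q_j$. By (4) its probability is at most $1/\kappa$. It depends on at most $n$ lines, and each line is involved in at most $qm$ events.

The Lovász local lemma [8; 1, Ch. 5] states that events of probability at most $p$, each mutually independent of all but $d$ others, can all be avoided if $ep(d+1)\le1$. Here $ep(d+1)\le e\,nqm/\kappa<1$. ∎

**Lemma 11.** *Put $\Delta=65m^2\kappa^3$. Every set of at most $m$ points is contained in a closed set of fewer than $8m\Delta$ points.*

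*Proof.* Start with the given points and all faces $Q_j$ of size at most $\Delta$. This gives a set $A$ of at most $2m\Delta$ points. While some point $s$ violates (4), add it to $A$.

Just before adding $s$, define its *gain* as
$$\sum_{L\ni s}\log\frac{|L|}{|L\setminus A|}.$$
All terms are nonnegative. If $s$ violates (4) in $Q_j$, then $\prod_{s\in L\subseteq Q_j}|L|=|Q_j|>\Delta$. So the gain is at least $\log(\Delta/\kappa)$.

Suppose the process reaches a set $A$ of size $8m\Delta$. The total gain is then at least $6m\Delta\log(\Delta/\kappa)$.

For an upper bound, let $a_L=|L\cap A|$ at that moment. A line with $a_L\geq1$ has contributed at most
$$\sum_{h=0}^{a_L-1}\log\frac{|L|}{|L|-h}\ \le\ \sum_{h=0}^{a_L-1}\log\frac{a_L}{a_L-h}\ =\ \log\frac{a_L^{a_L}}{a_L!}\ \le\ \tfrac12a_L\log a_L,$$
using $|L|\ge a_L$ and $a!\ge a^{a/2}$. Let $\xi$ be a uniformly random point of $A$. The standard entropy proof of the edge-isoperimetric inequality gives
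$$\frac1{|A|}\sum_La_L\log a_L=\sum_iH(\xi_i\mid\xi_{-i})\le\sum_iH(\xi_i\mid\xi_1,\dots,\xi_{i-1})=\log|A|.$$

Therefore $6m\Delta\log(\Delta/\kappa)\le4m\Delta\log(8m\Delta)$. This means $\Delta\le64m^2\kappa^3$, a contradiction. ∎

**Membership in NP.** For each context in the formula, guess a set $A$ of fewer than $8m\Delta$ points, together with the marks at its points. Check the following.

1. *$A$ is closed.* It suffices to check that every $Q_j$ of size less than $\kappa$ lies in $A$, and that (4) holds at the at most $nq|A|$ points that share a line with a point of $A$. At any other point the product in (4) equals $|Q_j|$.
2. *The marks extend to a model.* Each line contained in $A$ must have a mark. In the single-valued case, no line may have two.
3. *The formula is true when only the solutions in the sets $A$ are counted.*

These checks take polynomial time. If they succeed, Lemma 10 gives a model of the formula.

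Conversely, take a model of the formula. Choose a counterexample solution for each false basic subformula, and enclose these solutions in closed sets by Lemma 11. Counting only the solutions in these sets changes the truth value of no basic subformula. So a certificate exists.

**NP-hardness for $\mathcal L_{\rm GP}$.** Take a 3-CNF with three distinct variables in each clause. Use one binary variable $Z_o$ for each literal occurrence $o$. For a set $J$ of occurrences, let $[J]$ be the intervention that sets all variables outside $J$ to 0. Assert:

- for each clause $C$ and one $o\in C$, both $[C]Z_o=0$ and $[C]Z_o=1$, so that this face has no solution;
- for each pair of opposite occurrences $o,o'$, both $[\{o,o'\}]Z_o=0$ and $[\{o,o'\}]Z_{o'}=0$, so that this square has no nonzero solution.

Suppose a model exists. Choosing one value from each multivalued entry only removes solutions, so we may assume the model is single-valued. Put $I=\{o:F_o(0)=1\}$. The point $0$ is a solution of no clause face, so $I$ meets every clause.

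Suppose $I$ contains opposite occurrences $o,o'$. Neither $e_o$ nor $e_{o'}$ is a solution of their square, so $F_{o'}(e_o)=F_o(e_{o'})=1$. But then $e_o+e_{o'}$ is a solution, a contradiction. Hence $I$ gives a satisfying assignment.

Conversely, given a satisfying assignment, let $I$ contain exactly one true occurrence from each clause. Set $F_o(0)=1$ exactly for $o\in I$. The listed faces share no edges except those at $0$, so we can treat them separately. Each has at most one direction in $I$.

- If a face has none, it is a square. Set both functions to 0 on it. Its only solution is $0$.
- If it has a direction $o\in I$, pick another of its directions $o'$. On this face set $F_o=1-Z_{o'}$ and $F_{o'}=Z_o$, and set the third function, if there is one, to 0. The face has no solution.

Define all remaining entries arbitrarily. The resulting model satisfies the formula. ∎

## 8. Relational causal teams: proof of Theorem C

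We recall the definitions of [2]. Variables are *external* or *internal*. A *relational causal team* gives each internal variable $V$ a set of parents $PA_V\not\ni V$ and a law, which is a relation between values of the parents and values of $V$. It also specifies a *team*, a set of assignments that obey all the laws. The laws are *total* if every setting of the parents allows at least one value.

An *outcome* of the intervention $\mathbf X=\mathbf x$ is an assignment $s$ such that:

- $s(\mathbf X)=\mathbf x$;
- $s$ obeys the laws of all internal variables outside $\mathbf X$;
- $s$ agrees with some member of the team on the nondescendants of $\mathbf X$ in the parent graph. This condition is void if there are no nondescendants.

Each variable counts as its own descendant. The formula $[\mathbf X=\mathbf x]\psi$, with $\psi$ modal-free, says that all outcomes satisfy $\psi$. Its dual is $\langle\mathbf X=\mathbf x\rangle\psi$. The empty intervention gives $\Box$ and $\Diamond$. The language $\mathcal H$ consists of Boolean combinations of such formulas and of atoms $X=x$, which mean $\Box X=x$.

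**Upper bounds.** For total laws, guess a model and evaluate the formula in exponential time.

For arbitrary laws, take a model of the formula. For each false box subformula, keep one counterexample outcome and, where needed, a team member that witnesses it. Keep the parent sets. Shrink the team to the kept members. Shrink each law to those of its tuples that occur in kept assignments.

The outcome sets only shrink, and the counterexamples survive. So every box subformula keeps its truth value. The new model has polynomial size, and being an outcome in it is decidable in polynomial time. Guess this model, the truth values and the counterexamples, and verify the true boxes with one universal quantifier. This gives membership in $\Sigma_2^p$.

**The reduction.** Take a DQBF with matrix $\psi$. The *main* variables are an external variable $U$, a variable $B_i$ for each universal variable, and a variable $Y_j$ for each existential variable, with dependency set $D_j$. Attach two further variables, called *coins*, to each main variable. All variables are binary, and all except $U$ are internal. Put
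$$\mathrm{An}(U)=\emptyset,\qquad\mathrm{An}(B_i)=\{U\},\qquad\mathrm{An}(Y_j)=\{U\}\cup\{B_i:i\in D_j\},$$
and $\mathrm{An}(C)=\{V\}\cup\mathrm{An}(V)$ for a coin $C$ of $V$.

Let $\mathbf V$ list all the variables. Let $\chi$ be the conjunction of:

1. $\Diamond\top$ and $\Box(\mathbf V=\mathbf 0)$;
2. for each coin $C$ of each $V$, the formulas $\langle V=0\rangle(\mathbf V=e_C)$ and $\langle C=1\rangle(\mathbf V=e_C)$, and the formulas $[Z=0]\,C=0$ for all $Z\notin\mathrm{An}(C)\cup\{C\}$;
3. $\langle U=1\rangle(\mathbf B=\mathbf 0)$, $\ \langle U=1\rangle(\mathbf B=\mathbf 1)$ and $[U=1]\,\psi(\mathbf B,\mathbf Y)$.

Suppose functions $f_j$ witness the DQBF. Take $PA=\mathrm{An}$ and the team $\{\mathbf 0\}$. Let the $B_i$ and the coins always allow both values, and let $Y_j=U\cdot f_j(\mathbf B)$. This model is total and acyclic, has a single assignment, and satisfies $\chi$.

**Every model of $\chi$ has $PA_Z\subseteq\mathrm{An}(Z)$ for all $Z$.** By item 1, the team is $\{\mathbf 0\}$. Let $C$ be a coin of $V$. The two diamonds in item 2 show that $C$ is a descendant of $V$ and that $e_C$ obeys all the laws.

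If $C$ were a descendant of some $Z\notin\mathrm{An}(C)\cup\{C\}$, then $e_C$ would be an outcome of $Z=0$, contrary to item 2. So all ancestors of $C$ lie in $\mathrm{An}(C)\cup\{C\}$, and $PA_C\subseteq\mathrm{An}(C)$. A parent of $V$ is an ancestor of both coins of $V$ and differs from $V$, so it lies in $\mathrm{An}(V)$.

In particular the parent graph is acyclic. By item 3, each $B_i$ is a descendant of $U$ and allows both values when $U=1$.

**Total laws.** Take a total model of $\chi$. For each $Y_j$ and each coin, select an allowed value for every setting of its parents, selecting 0 whenever it is allowed. Given $b$, set $U=1$ and $\mathbf B=b$, and compute the other variables from these selections.

By induction along the graph, all nondescendants of $U$ receive the value 0. So the result is an outcome of $U=1$, and it satisfies $\psi$. The value of $Y_j$ depends only on the $b_i$ with $i\in D_j$. Hence the DQBF is true. This proves NEXP-hardness.

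**Arbitrary laws.** Restrict to instances in which every $D_j$ is empty. These are the sentences $\exists\mathbf y\,\forall\mathbf b\,\psi$, whose truth problem is $\Sigma_2^p$-complete.

In a model of $\chi$, let $s^0$ and $s^1$ be outcomes of $U=1$ with $\mathbf B=\mathbf 0$ and $\mathbf B=\mathbf 1$, respectively. Given $b$, use the values of $s^{b_i}$ on $B_i$ and its coins, and those of $s^0$ elsewhere. Because $PA\subseteq\mathrm{An}$, this assignment obeys all the laws. It differs from $s^0$ only on descendants of $U$, so it is an outcome of $U=1$. Hence $\psi(b,s^0(\mathbf Y))$ holds for every $b$, and the sentence is true. This proves $\Sigma_2^p$-hardness. ∎
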